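\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\nn}{\boldsymbol n}
\newcommand{\one}{O_\mathsf{one-cut}}
\newcommand{\two}{O_\mathsf{two-cut}}
\newcommand{\tc}{t_\mathsf{cr}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic expansion in the complex cubic log-gas model]{Asymptotic Expansion in the Complex Cubic Log-Gas Model. The Whole Phase Plane}
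\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the complete large $N$ expansion of the partition function $Z_N(t)$ of the log-gas with potential $-z^3/3+tz$ for every complex $t$. Until now it was known in the one-cut phase region. In the two-cut region the expansion is built from a theta function and its derivatives, with an explicit leading constant. On the critical arcs it runs in powers of $N^{-1/2}$, and at the two critical points in powers of $N^{-1/5}$. We also locate the zeros of $Z_N(t)$ and compute their limiting density. The two-cut result is a special case of a theorem for an arbitrary complex polynomial potential whose S-curve is regular, with any number of cuts. That theorem is uniform through the birth of new cuts. Its proof is based on a conformal change of variables to independent Gaussian ensembles and on loop equations.
\end{abstract}

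\keywords{Log-gas model, partition function, topological expansion, S-curve, theta function, loop equations, Painlev\'e equations.}

\maketitle

\section{Introduction}

This paper studies the large $N$ behavior of the partition function
\begin{equation}\label{Z}
Z_N(V)=\int_\Ga\cdots\int_\Ga\prod_{1\le j<k\le N}(z_j-z_k)^2\prod_{k=1}^Ne^{-NV(z_k)}\,\dd z_1\cdots\dd z_N,
\end{equation}
where $V$ is a complex polynomial and $\Ga$ joins two sectors in which $\re V\to+\infty$. The principal example is the cubic model,
\begin{equation}\label{cubic}
V(z;t)=-\frac{z^3}3+tz,\qquad t\in\C,
\end{equation}
with $\Ga$ running from $e^{\pi\ii}\infty$ to $e^{\pi\ii/3}\infty$. Its partition function $Z_N(t)$ is, up to scaling, the tau function of an Airy solution of Painlev\'e~II \cite{Airy}. We shall compare \eqref{Z} with the Gaussian integrals
\begin{equation}\label{G}
\mathcal G_N(n):=\frac1{n!}\int_{\R^n}\prod_{j<k}(x_j-x_k)^2\prod_ke^{-Nx_k^2/2}\,\dd x_k=\frac{(2\pi)^{n/2}}{N^{n^2/2}}\prod_{j=0}^{n-1}j!.
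\end{equation}

Bleher, Dea\~no, and Yattselev \cite{BDY}, extending \cite{BD1}, determined the one-cut phase region $\one$ of the cubic model. They proved there the \emph{topological expansion}, which in the normalization of \cite{BD1} reads
\begin{equation}\label{top}
\mathcal L_N(t):=\log\frac{Z_N(t)}{N!\,\mathcal G_N(N)}\sim\sum_{g=0}^\infty N^{2-2g}\Phi_g(t).
\end{equation}
Expansions of $\mathcal L_N$ are always understood modulo $2\pi\ii$. The leading behavior near the critical point $\tc=3\cdot2^{-2/3}$ was studied in \cite{BD2}. In the two-cut region, Barhoumi, Bleher, Dea\~no, and Yattselev \cite{BBDY} described the S-curves and the orthogonal polynomials, and left the partition function open. Guionnet, Kozlowski, and Little \cite{GKL} expanded \eqref{Z}, and its analogs for even $\beta$, for all one-cut regular complex polynomials.

For several cuts, an expansion in theta functions was predicted by Bonnet, David, and Eynard \cite{BDE} and Eynard \cite{E2}. It is a theorem for real potentials on the real line, see Borot and Guionnet \cite{BG}, and \cite{CGM,CFWW} for the explicit constants. For complex potentials, formal transseries and numerical studies of the zeros are given in \cite{KRSST}. To our knowledge, no asymptotic formula for \eqref{Z} has been proven for a complex S-curve with more than one cut.

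We prove the multi-cut expansion for every complex polynomial with a regular S-curve. For the cubic model we also treat the critical arcs and points, so that $Z_N(t)$ has a complete expansion at every $t\in\C$. In particular, \eqref{top} holds only in $\one$.

Several ingredients of the proof come from earlier work. The change of variables to the Gaussian model goes back to Shcherbina \cite{Sh}, see also \cite{BFG}. The control of a complex integral by its absolute value on the S-curve is the idea of \cite{GKL}. Fixed filling fractions and loop equations are used as in \cite{BG}, and the variation in Section~\ref{ss:F} is close to the variation of Grunsky determinants in \cite{CJV}.

The paper is organized in the following way:
\begin{itemize}
\item Section~\ref{s:S} defines regular S-curves and recalls the cubic phase diagram.
\item Section~\ref{s:main} states the results.
\item Sections~\ref{s:chart}--\ref{s:loop} construct the change of variables, give a priori estimates, and solve the loop equations.
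\item Section~\ref{s:gen} proves the results for general potentials.
\item Sections~\ref{s:two}--\ref{s:PI} deal with the cubic model: the two-cut region and the zeros, the critical arcs, and the critical points.
\end{itemize}

\section{S-Curves and the Phase Diagram}\label{s:S}

Throughout, $\Ga$ is a piecewise smooth simple curve. Outside of a disk it consists of two rays on which the leading term of $V$ has positive real part. For a measure $\mu$ put
\[
U^\mu(z)=-\int\log|z-z'|\,\dd\mu(z'),\quad E_V(\mu)=\int(U^\mu+\re V)\,\dd\mu,\quad y(z)=2\int\frac{\dd\mu(z')}{z-z'}-V'(z).
\]
By Kuijlaars and Silva \cite[Theorems 2.3 and 2.4]{KS}, $\Ga$ can be deformed to an \emph{S-curve}. Such a curve carries a probability measure $\mu$ for which $y^2$ is a polynomial, and
\[
U:=\re V+2U^\mu-\ell
\]
is nonnegative on $\Ga$ and zero on $\operatorname{supp}\mu$, for some constant $\ell$. The measure $\mu$ is the same for all S-curves joining the given sectors, and $\dd\mu=-y_+\dd z/2\pi\ii$.

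\begin{definition}\label{regular}
An S-curve is regular if the zero set of $U$ on $\Ga$ consists of disjoint sets $J_1,\dots,J_m$, numbered along $\Ga$, each of which is either
\begin{itemize}
\item a cut: an analytic arc of $\operatorname{supp}\mu$ from $a_j$ to $b_j$, where $a_j,b_j$ are simple zeros of $y^2$ and there are no other zeros on the arc; or
\item a touching point: a simple zero of $y$ outside of $\operatorname{supp}\mu$.
\end{itemize}
We also require $y\,\dd z$ to be real on $\Ga\setminus J_j$ near each $J_j$. This is only a choice of the contour.
\end{definition}

For the potential \eqref{cubic} we write $\mu_t$ for the measure and $\mathcal E(t)=E_V(\mu_t)$. In this case
\begin{equation}\label{y2}
y^2=(z^2-t)^2+4z+4\mathfrak m,\qquad\mathfrak m=\int z\,\dd\mu.
\end{equation}
The next theorem collects facts from \cite[Section 3]{BDY} and \cite[Section 3]{BBDY}. Some of the contours described there pass through $e^{-\pi\ii/3}\infty$. We shorten them inside the set $\{U>0\}$.

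\begin{theorem}\label{phase}
The $t$-plane consists of two open sets $\one$ and $\two$ and their common boundary. The boundary is formed by an open arc $C_\mathsf{split}$, two open arcs whose union is denoted by $C_\mathsf{birth}$, and the points $\tc$, $e^{2\pi\ii/3}\tc$.
\begin{itemize}
\item[(a)] On the closure of $\one$, the support of $\mu_t$ is an arc from $a$ to $b$, and
\[
y=(z-c)R(z),\quad R^2(z)=(z-a)(z-b)=(z+c)^2-2/c,\quad c^3-tc+1=0.
\]
The function $c(t)$ is holomorphic in $\one$ and across the three arcs.
\item[(b)] The S-curve is regular with one cut for $t\in\one$, with one cut and the touching point $c$ for $t\in C_\mathsf{birth}$, and with two cuts for $t\in\two$. For $t\in C_\mathsf{split}$ the point $c$ lies inside the support, and $c=b$ at $\tc$.
\item[(c)] The function $\re\int_b^cy\,\dd z$ vanishes on the three arcs and on an arc $C_\mathsf{crit}\subset\one$ ending at $\tc$. On the one-cut side, it is negative near $C_\mathsf{birth}$ and positive near $C_\mathsf{split}$.
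\end{itemize}
\end{theorem}

Put $\varphi(t)=-\int_b^cy\,\dd z$ near $C_\mathsf{split}$, and $\varphi(t)=\int_b^cy\,\dd z$ elsewhere. Since $y^2$ keeps its double zero as $t$ varies, differentiation of \eqref{y2} gives
\begin{equation}\label{dphi}
\mathfrak m'(t)=-\frac1{2c},\qquad\partial_ty=-R'(z),\qquad\varphi'(t)^2=R^2(c)=6c^2-2t.
\end{equation}

\section{Main Results}\label{s:main}

\subsection{General potentials}

Let $\Ga$ be a regular S-curve for $V_0$, with measure $\mu_0$ and masses $\ep^0_j=\mu_0(J_j)$. The mass of a touching point is zero. Below, $V$ ranges over polynomials of the same degree as $V_0$.

\begin{theorem}\label{general}
There exist $\delta>0$ and functions $\Phi_g(V,\ep)$, $g\ge0$, holomorphic in a fixed neighborhood of $(V_0,\ep^0)$, such that for every $G\ge1$ and all $V$ near $V_0$,
\begin{equation}\label{sum}
\frac{Z_N(V)}{N!}=\sum_{\nn}\prod_{j=1}^m\mathcal G_N(n_j)\,\exp\Big\{\sum_{g=0}^GN^{2-2g}\Phi_g\Big(V,\frac{\nn}N\Big)\Big\}\big(1+\OO(N^{-2G})\big).
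\end{equation}
The sum is over $\nn\in\Z_{\ge0}^m$ with $n_1+\dots+n_m=N$ and $|\nn/N-\ep^0|\le\delta$. The error terms are uniform in $V$ and $\nn$.
\end{theorem}

For $m=1$ this recovers \eqref{top} and the case $\beta=2$ of \cite{GKL}. With touching points, \eqref{sum} holds in a full neighborhood of the birth of the new cuts. The form of the sum in that case was proposed, for real potentials, in \cite{E1}.

When all $\ep_j>0$, we absorb the expansion of the Barnes function in \eqref{G} by setting
\[
F_0=\Phi_0+\sum_j\Big(\frac{\ep_j^2}2\log\ep_j-\frac34\ep_j^2\Big),\qquad F_1=\Phi_1-\frac1{12}\sum_j\log\ep_j,
\]
and $F_g=\Phi_g+\frac{B_{2g}}{4g(g-1)}\sum_j\ep_j^{2-2g}$ for $g\ge2$, where $B_{2g}$ are the Bernoulli numbers. If $\sum\ep_j=1$, the proof produces a measure $\mu=\mu_{V,\ep}$ close to $\mu_0$, with mass $\ep_j$ on an arc $J_j$ of a slightly deformed $\Ga$, for which $y^2$ is a polynomial. Write
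\[
y=MR,\qquad R(z)=\prod_e(z-e)^{1/2}\sim z^m,
\]
where $e$ runs over the $2m$ endpoints. Let $\mathsf d$ be the discriminant of $R^2$, and let $\boldsymbol A$ be the matrix with the entries $\frac1{2\pi\ii}\oint_{J_j}z^{k-1}\dd z/R(z)$, $1\le j,k<m$.

\begin{proposition}\label{F01}
Let $\log(z-z')$ be a continuous branch on the pairs $z\succ z'$, that is, with $z$ following $z'$ on $\Ga$. Then
\begin{gather}
F_0=2\iint_{z\succ z'}\log(z-z')\,\dd\mu(z)\dd\mu(z')-\int V\dd\mu,\label{F0}\\
(\partial_{\ep_{j+1}}-\partial_{\ep_j})F_0=\int_{b_j}^{a_{j+1}}y\,\dd z\quad\text{(along $\Ga$)},\label{dF0}\\
F_1=\frac m3\log2-\frac12\log\det\boldsymbol A-\frac1{12}\log\mathsf d-\frac1{24}\sum_e\log M(e).\label{F1}
\end{gather}
Formula \eqref{F1} holds modulo $2\pi\ii/48$. The exact branch is the one determined by \eqref{Phi1} below.
\end{proposition}

Formula \eqref{F1} agrees with the formal genus one free energy of \cite{Ak,Ch}. Define polynomials $P_j(\nu)$, with $P_0=1$, by the formal identity
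\[
\sum_{j\ge0}N^{-j}P_j(\nu)=\exp\Big\{\sum_{2g+l>2}N^{2-2g-l}\frac{(\nu\cdot\nabla_\ep)^lF_g}{l!}\Big\}.
\]

\begin{theorem}\label{theta}
Suppose that there are no touching points. Then every $V$ near $V_0$ has a regular S-curve with $m$ cuts. Let $\ep=\ep(V)$ be their masses, and evaluate $F_g$ and $P_j$ at $(V,\ep(V))$. For every $J\ge1$, uniformly in $V$,
\begin{equation}\label{th}
Z_N(V)=N!\,(2\pi)^NN^{-m/12}e^{m\zeta'(-1)}e^{N^2F_0+F_1}\Big(\sum_{j<J}N^{-j}\Theta_N[P_j]+\OO(N^{-J})\Big),
\end{equation}
where $\zeta$ is the Riemann zeta function and
\[
\Theta_N[P]=\sum_{\nu\in\Z^m-N\ep,\ \sum\nu_j=0}P(\nu)\exp\Big\{N(\nu\cdot\nabla_\ep)F_0+\frac12(\nu\cdot\nabla_\ep)^2F_0\Big\}.
\]
On the hyperplane $\sum\nu_j=0$, the linear form in this exponent is purely imaginary, and the quadratic form has negative definite real part.
\end{theorem}

The error in \eqref{th} is additive, so no neighborhood of the theta divisor is excluded. Theorem~\ref{general}, Proposition~\ref{F01}, and Theorem~\ref{theta} are proven in Section~\ref{s:gen}.

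\subsection{Asymptotic expansion of $Z_N(t)$}

For $t\in\two$ define
\[
\ep=\mu_t(J_2),\quad\kappa=\frac1{2\pi\ii}\int_{b_1}^{a_2}y\,\dd z,\quad\omega=\oint_{J_2}\frac{\dd z}y,\quad\tau=\frac2\omega\int_{b_1}^{a_2}\frac{\dd z}y,
\]
with the loop oriented counterclockwise. The numbers $\ep$ and $\kappa$ are real, and $\im\tau>0$.

\begin{theorem}\label{main}
Outside of $\one$, the partition function of the cubic model has the following expansions.
\begin{itemize}
\item[(I)] Formula \eqref{th} holds with $m=2$, uniformly on compact subsets of $\two$, where
\[
\Theta_N[P]=\sum_{\nu\in\Z-N\ep}P(-\nu,\nu)\,e^{\pi\ii\tau\nu^2+2\pi\ii N\kappa\nu},
\]
and $e^{F_1}$ is a branch of $2^{2/3}(\omega/2\pi\ii)^{-1/2}\mathsf d^{-1/12}$, with $\mathsf d$ the discriminant of \eqref{y2}.
\item[(II)] Near each point of $C_\mathsf{birth}\cup C_\mathsf{split}$, uniformly in $t\in\overline O_\mathsf{one-cut}$,
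\begin{equation}\label{arcs}
\mathcal L_N(t)\sim\sum_{g\ge0}N^{2-2g}\Phi_g(t)+\sum_{k\ge1}\sum_{j\ge0}a_{k,j}(t)\,e^{kN\varphi(t)}N^{-k/2-j}.
\end{equation}
The coefficients are holomorphic, $a_{1,0}\neq0$, and $|e^\varphi|=1$ on the arcs. Near $C_\mathsf{birth}$, formula \eqref{sum} holds on both sides of the arc.
\item[(III)] For $t\in\{\tc,e^{2\pi\ii/3}\tc\}$ there are constants $c_k$ such that
\[
\mathcal L_N(t)\sim N^2\Phi_0(t)+\frac1{60}\log N+\sum_{k\ge0}c_kN^{-k/5}.
\]
\end{itemize}
\end{theorem}

We prove the three parts in Sections~\ref{s:two}, \ref{s:arcs}, and~\ref{s:PI}. The leading term in (III) is the subject of \cite[Theorem 3.6]{BD2}. In the arXiv version that theorem appears without the factor $N^{1/60}$, which comes from the logarithmic singularity of $\Phi_1$. We do not use it.

\begin{corollary}
An expansion of the form \eqref{top} holds at $t$ if and only if $t\in\one$.
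\end{corollary}

Indeed, it is excluded by the term $a_{1,0}$ in (II) and by the logarithm in (III). In (I), take a subsequence along which $N\ep,N\kappa\to0$ modulo $1$. Then $\Theta_N[1]$ has a nonzero limit, and $\re\mathcal L_N$ contains the term $-\frac1{12}\log N$.

The expansions are not claimed to be uniform as $t$ approaches $C_\mathsf{split}$ from the two-cut side, or as $t$ approaches the critical points.

\subsection{Zeros of $Z_N(t)$}

\begin{theorem}\label{zeros}
The functions $N^{-2}\log|Z_N(t)|$ converge to $-\mathcal E(t)$ in $L^1_\mathsf{loc}(\C)$. The zero counting measure of $Z_N$, divided by $N^2$, converges vaguely on $\C$ to $\rho(t)\dd A(t)$, where $\dd A$ is the area measure and
\[
\rho(t)=\Big(2\int_\C\frac{\dd A(z)}{|y^2(z;t)|}\Big)^{-1}.
\]
This density is positive exactly in $\two$. On compact subsets of $\two$, the zeros are in one-to-one correspondence with the solutions of
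\begin{equation}\label{quant}
N\ep(t)\in\Z+\tfrac12,\qquad N\kappa(t)\in\Z+\tfrac12,
\end{equation}
and lie within $\OO(N^{-2})$ of them.
\end{theorem}

We prove Theorem~\ref{zeros} in Section~\ref{s:two}. In what follows, $C$ denotes various positive constants.

\section{Gaussian Charts}\label{s:chart}

\subsection{The Gaussian operators}

Let $\sigma_\ep$ be the measure $\frac1{2\pi}\sqrt{4\ep-x^2}\,\dd x$ on $[-2\sqrt\ep,2\sqrt\ep]$. It has mass $\ep$, and $\dot\sigma_\ep=\partial_\ep\sigma_\ep$ is the arcsine law. Substituting $x=2\sqrt\ep\cos\theta$ shows that both extend to $\ep=0$. As functionals on holomorphic functions, both extend holomorphically to complex $\ep$.

Let $I$ be the disjoint union of compact intervals $I_1,\dots,I_m$, symmetric about the origin, with $2\sqrt{\ep_j}$ interior to $I_j$. Let $\sigma$ and $\dot\sigma$ be equal to $\sigma_{\ep_j}$ and $\dot\sigma_{\ep_j}$ on $I_j$. On $I_j$ put $u=x^2/2+2U^{\sigma_{\ep_j}}-\mathrm{const}$, normalized to vanish on the support. Then $0<u\le x^2/2$ off the support.

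Set $\mathsf Dv(x,x')=(v(x)-v(x'))/(x-x')$ if $x,x'$ lie in the same interval, and $\mathsf Dv=0$ otherwise. Define
\[
\Xi v=xv-2\int\mathsf Dv(x,x')\,\dd\sigma(x'),\qquad\Pi h=\int\mathsf Dh(x,x')\,\dd\dot\sigma(x').
\]
On $I_j$ we have
\begin{equation}\label{inv}
\Xi\Pi h=h-\dot\sigma_{\ep_j}(h),\qquad\Pi\Xi v=v,\qquad\iint\mathsf Dv\,\dd\sigma\dd\sigma=\int xv\,\dd\sigma.
\end{equation}
To check the first two identities, take $h=1/(w-x)$ and $r=\sqrt{w^2-4\ep_j}$. Then $\Pi h=h/r$ and $\Xi h=rh-1$, and the general case follows by density. The third one follows from $2\,\mathrm{p.v.}\!\int\dd\sigma_{\ep_j}(x')/(x-x')=x$ on the support.

Define $\mathcal C(h,f)=\int(\Pi h)f'\dd\sigma$. The measure $\nu_h\colon f\mapsto\mathcal C(h,f)$ has zero mass on each $I_j$. Its density has at most inverse square root singularities at the ends of the support. The same principal value formula gives
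\begin{equation}\label{pot}
-2\int_{I_j}\log|x-x'|\,\dd\nu_h(x')=\Xi\Pi h(x)=h(x)+\mathrm{const},\qquad x\in\operatorname{supp}\sigma_{\ep_j}.
\end{equation}

\subsection{Charts}

A \emph{chart} $\psi$ is a collection of maps $\psi_j$, conformal near $I_j$, with disjoint images. Its \emph{kernel} $K$ is a symmetric function, holomorphic near $I\times I$, such that
\[
e^{K}=\mathsf D\psi\ \text{ on }I_j\times I_j,\qquad e^{2K(x,x')}=(\psi(x)-\psi(x'))^2\ \text{ on }I_i\times I_j,\ i\ne j.
\]
We write $K(\nu,\nu')=\iint K\,\dd\nu\dd\nu'$ and put $Th(x')=2\mathcal C(h,K(\cdot,x'))$. Let $E$ be a union of convex neighborhoods of the $I_j$ such that $\psi$ is a chart near $\overline E$.

\begin{lemma}\label{fred}
For $\ep_j\ge0$ and $s\in[0,1]$, the operator $1-sT$ is invertible on $C^k(I)$, $k\ge1$, and on $H^\infty(E)$. On $C^k(I)$ the same holds with $\re K$ in place of $K$.
\end{lemma}

\begin{proof}
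The operator $T$ is compact, so it suffices to prove injectivity. Let $h=sTh$ and $\nu=\nu_h$. Integrate \eqref{pot} against $\bar\nu$ and take real parts. With $\mathcal I(\nu)=-\iint\log|z-z'|\,\dd\nu\dd\bar\nu$, this gives
\[
(1-s)\sum_j\mathcal I(\nu|_{I_j})+s\,\mathcal I(\psi_\#\nu)=0,
\]
where $\psi_\#$ denotes the push-forward. The energy $\mathcal I$ is positive definite on measures of zero mass. Hence $\nu=0$, so $Th=0$ and $h=0$.
\end{proof}

\begin{lemma}\label{chart}
For a suitable $I$ and all complex $(V,\ep)$ near $(V_0,\ep^0)$, there is a chart $\psi$, holomorphic in $(V,\ep)$, such that
\begin{equation}\label{star}
V(\psi(x))-2\int K(x,x')\,\dd\sigma(x')-\frac{x^2}2\quad\text{is constant on each }I_j.
\end{equation}
At $(V_0,\ep^0)$ this chart, $\psi^0$, satisfies $\psi^0_\#\sigma=\mu_0$ and $\psi^0(I)\subset\Ga$.
\end{lemma}

\begin{proof}
If $J_j$ is a cut, let $\psi^0_j$ be the orientation preserving map of $\operatorname{supp}\sigma_{\ep^0_j}$ onto $J_j$ that matches the distribution functions. It is analytic with nonzero derivative at interior points, because $y\ne0$ there. The same is true at an endpoint $e$, because $(\int_e^zy\,\dd z)^{2/3}$ is conformal at $e$. So $\psi_j^0$ is conformal near the interval. The derivative of the expression in \eqref{star} vanishes on the support, since $y_++y_-=0$ on $J_j$.

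If $J_j=\{c\}$ is a touching point, define $\psi^0_j$ by $-\int_c^{\psi^0_j(x)}y\,\dd z=x^2/2$, which is \eqref{star}. In both cases $\psi^0_j(I_j)\subset\Ga$ for a short enough $I_j$, by the last requirement of Definition~\ref{regular}.

The expression in \eqref{star} is a holomorphic function of $(\psi,V,\ep)$, $\psi\in H^\infty(E)$, with values in $H^\infty(E)$ modulo locally constant functions. The variation of $K$ in the direction $\psi'v$ is
\begin{equation}\label{dK}
\mathsf Dv(x,x')+v(x)\partial_xK+v(x')\partial_{x'}K.
\end{equation}
Hence, at a solution of \eqref{star}, the variation of that expression for $v=\Pi h$ is $(1-T)h$. By \eqref{inv} and Lemma~\ref{fred} this derivative is invertible, and the implicit function theorem applies.
\end{proof}

Now let $\ep_j\ge0$ and $\sum\ep_j=1$. Put $\mu=\mu_{V,\ep}:=\psi_\#\sigma$. By \eqref{star}, $y_++y_-=0$ on its support, so $y^2$ is a polynomial.

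Cut $\Ga$ at fixed points into pieces $\Ga_j\supset\psi^0_j(I_j)$. Deform the pieces by a diffeomorphism that is close to the identity, is supported near $\psi^0(I)$, and takes $\psi^0(x)$ to $\psi(x)$ for $x\in I$. On the deformed $\Ga_j$ put $U=\re V+2U^\mu-\ell_j$. By \eqref{star}, $\ell_j$ can be chosen so that $U\circ\psi=u$ on $I_j$.

Fix a union $I'$ of slightly shorter intervals that still contain the support of $\sigma$ in their interiors. By regularity and continuity, for $(V,\ep)$ close to $(V_0,\ep^0)$,
\begin{equation}\label{Upos}
U\ge0\ \text{ on }\Ga,\qquad U(z)\ge C^{-1}\big(1+|z|^{\deg V}\big)\ \text{ on }\Ga\setminus\psi(I').
\end{equation}

\section{A Priori Estimates}\label{s:apriori}

For a measure $\xi$ with atoms, put $\mathcal D(\xi)=-\iint_{z\ne z'}\log|z-z'|\,\dd\xi\dd\xi$. Let $\|\xi\|$ be its norm in $H^{-2}(\R^2)$.

\begin{lemma}\label{energy}
Let $\mu\ge0$ have compact support and mass $n/N\le1$, and let $\mu(B)\le Cr$ for every disk $B$ of radius $r$. For distinct points $z_1,\dots,z_n$, the measure $\xi=\sum\delta_{z_a}-N\mu$ satisfies
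\[
\mathcal D(\xi)\ge C^{-1}\|\xi\|^2-CN\log N.
\]
\end{lemma}

\begin{proof}
Replace $-\log|z|$ by the smaller kernel $k(z)=-\frac12\log(|z|^2+N^{-2})$. This changes the potential of $\mu$ by $\OO(1/N)$, and the diagonal contributes $n\log N$. Thus $\mathcal D(\xi)\ge\iint k(z-z')\dd\xi\dd\xi-CN\log N$. Since $\xi$ has zero mass,
\[
\iint k\,\dd\xi\dd\xi=\int_0^\infty e^{-s/N^2}\iint e^{-s|z-z'|^2}\dd\xi\dd\xi\,\frac{\dd s}{2s}\ge C^{-1}\int_{|p|\le N}\frac{|\widehat\xi(p)|^2}{1+|p|^2}\,\dd A(p).
\]
The frequencies $|p|>N$ contribute $\OO(1)$ to $\|\xi\|^2$, because $|\widehat\xi|\le2N$.
\end{proof}

Let $\ep=\nn/N$, and place $n_j$ particles on $\Ga_j$. With $\xi=\sum\delta_{z_a}-N\mu$, the modulus of the integrand in \eqref{Z} equals
\begin{equation}\label{split}
\exp\Big\{-N^2E_V(\mu)-\mathcal D(\xi)-N\sum_aU(z_a)\Big\}.
\end{equation}
If all $\ell_j$ coincide, this identity holds regardless of the numbers of particles on the pieces. Let $\mathbb P_\Ga$ be the probability measure on $\prod\Ga_j^{n_j}$ with density proportional to \eqref{split}.

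Next, let $\mathbb E$ be the expectation for $m$ independent Gaussian ensembles with the weights of $\mathcal G_N(n_j)$. Let $\mathbf 1_I$ be the indicator of the event that the particles of the $j$-th ensemble lie in $I_j$ for all $j$. On this event put $\xi=\sum\delta_{x_a}-N\sigma$. For any chart and $s\in[0,1]$, let $\mathbb P_s$ be the Gaussian law reweighted by $\mathbf 1_Ie^{s\re K(\xi,\xi)}$. Its density is proportional to
\begin{equation}\label{Ps}
\exp\Big\{-(1-s)\sum_j\mathcal D(\xi|_{I_j})-s\mathcal D(\psi_\#\xi)-N\sum_au(x_a)\Big\}\prod_a|\psi'(x_a)|^s.
\end{equation}
For $\mathbb P_s$ we read $u$ for $U$, and $\|\xi\|$ is the norm dual to $C^2(I)$. This norm is controlled by each of the two energies in \eqref{Ps} through Lemma~\ref{energy}.

\begin{lemma}\label{conc}
The following holds for $\mathbb P_\Ga$ and $\mathbb P_s$, uniformly in the parameters.
\begin{itemize}
\item[(a)] The probability that $\|\xi\|^2+N\sum U(z_a)\ge CN\log N+r$ is at most $e^{-r/C}$.
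\item[(b)] The probability that some particle lies outside of $\psi(I')$, respectively $I'$, is $\OO(e^{-N/C})$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Jensen's inequality with independent particles of laws $\mu|_{\Ga_j}/\ep_j$. These laws have densities at most $CN$, and the mean of $\mathcal D(\xi)$ is at most $CN$. Hence the integral of $\exp\{-\mathcal D(\xi)-N\sum U\}$ is at least $e^{-CN\log N}$. Together with Lemma~\ref{energy} and \eqref{Upos} this gives (a). The same argument applies to \eqref{Ps}.

For (b), single out a particle $z_1\in\Ga_j$ and put $\xi'=\xi-\delta_{z_1}$. Its conditional density is proportional to
\[
\varrho(z)=\exp\Big\{-NU(z)+2\int\log|z-z'|\,\dd\xi'(z')\Big\}.
\]
By (a), we may assume that $\|\xi'\|^2+N\sum_{a>1}U(z_a)\le N^{4/3}$. Then $\xi'(f)=o(N)$ uniformly over any equicontinuous family with $|f(z')|\le C\log(2+|z'|)$. This follows by mollifying $f$ on a large disk and using \eqref{Upos} outside of it.

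Fix a small $\eta>0$. Replacing the logarithm by $\frac12\log(|z-z'|^2+\eta^2)$ gives
\[
\log\varrho(z)\le-NU(z)+C\eta N+o(N)\log(2+|z|).
\]
On the arc $\psi_j([-\eta,\eta])$ we have $U\le\eta^2$. The mean of $\log|z-z'|$ over this arc is continuous in $z'$. So Jensen's inequality gives $\int\varrho\,|\dd z|\ge e^{-\eta^2N-o(N)}$. For small $\eta$, claim (b) follows from \eqref{Upos} and a union bound. For $\mathbb P_s$ the kernel $K$ adds only $o(N)$ to $\log\varrho$.
\end{proof}

The same proof, with $\Ga_j=\R$, shows that $\mathbb E\mathbf 1_I=1-\OO(e^{-N/C})$.

\section{Loop Equations}\label{s:loop}

Put $\langle p\rangle_s=\mathbb E[\mathbf 1_I\,p\,e^{sK(\xi,\xi)}]$, and let $\langle p\rangle_s^+$ be the same expression with $\re K$. By a monomial of degree $r$ we mean $p=\int P\,\dd\xi^{\otimes r}$ with $P\in C^\infty(I^r)$. Lemma~\ref{conc}(a) gives
\begin{equation}\label{mom}
|\langle p\rangle_s|\le C\|P\|_{C^{2r}}(N\log N)^{r/2}\langle1\rangle_s^+.
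\end{equation}

\begin{proposition}\label{gauss}
Uniformly on compact families of charts and of $\ep=\nn/N$, where some $\ep_j$ may be small or zero, $\langle1\rangle_1^+$ is bounded and
\[
\log\langle1\rangle_1\sim\sum_{g\ge1}N^{2-2g}\Phi_g.
\]
The coefficients depend holomorphically on $(\psi,\ep)$. Moreover, up to $\OO(N^{-2})$,
\begin{equation}\label{cov}
\langle\xi(h)\xi(f)\rangle_1/\langle1\rangle_1=\mathcal C\big((1-T)^{-1}h,f\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $v=\Pi h$, and let $q$ be a monomial. Put $\partial q(x)=\frac{\dd}{\dd x}\frac{\delta q}{\delta\xi(x)}$. We integrate by parts along the vector field $\sum_av(x_a)\partial_{x_a}$. The divergence of this field with respect to the Gaussian weight is
\[
\sum_{a,b}\mathsf Dv(x_a,x_b)-N\sum_ax_av(x_a)=-N\xi(h)+\mathsf Dv(\xi,\xi),
\]
by \eqref{inv}. The field takes $q$ to $(N\sigma+\xi)(v\,\partial q)$, and it takes $K(\xi,\xi)$ to $N\xi(Th)+2(v\,\partial_xK)(\xi,\xi)$. Therefore
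\begin{multline}\label{loop}
\big\langle\xi(h-sTh)\,q\big\rangle_s=\big\langle\sigma(v\,\partial q)\big\rangle_s\\
+\frac1N\big\langle\xi(v\,\partial q)+q\,(\mathsf Dv+2s\,v\,\partial_xK)(\xi,\xi)\big\rangle_s+\OO(e^{-N/C})\langle1\rangle_s^+.
\end{multline}
To avoid boundary terms, we have multiplied $v$ by a cutoff that equals $1$ on $I'$ and vanishes near $\partial I$. This changes the identity only on the event of Lemma~\ref{conc}(b), where all terms grow at most polynomially in $N$. This accounts for the error term.

By Lemma~\ref{fred}, $h-sTh$ is an arbitrary smooth function. All terms of \eqref{loop} are controlled by finitely many derivatives of the kernels. So we can expand the kernel of any monomial $p$ of degree $r\ge1$ in products of Chebyshev polynomials and apply \eqref{loop} in the first variable. This yields
\[
\langle p\rangle_s=\langle\mathsf Bp\rangle_s+N^{-1}\langle\mathsf Ap\rangle_s+\OO(e^{-N/C})\langle1\rangle_s^+.
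\]
Here $\mathsf A$ and $\mathsf B$ act on kernels and depend on $N$ only through $\ep$. The monomial $\mathsf Bp$ has degree $r-2$, and is zero if $r=1$. The terms of $\mathsf Ap$ have degrees $r\pm1$.

Iterate until every term is either a constant or carries the factor $N^{-J}$. Terms of the second kind have degree at most $r+J$. By \eqref{mom} they are $\OO\big(N^{-J}(N\log N)^{(r+J)/2}\big)\langle1\rangle_s^+$. Since $J$ is arbitrary, we obtain for every $G$ and every $p$ of even degree
\begin{equation}\label{exp}
\langle p\rangle_s=\langle1\rangle_s\sum_{g<G}N^{-2g}c_g(p;s)+\OO(N^{-2G})\langle1\rangle_s^+.
\end{equation}
Only even powers occur because $\mathsf A$ changes the parity of the degree.

All of this applies to $\re K$ as well. Taking $p=\re K(\xi,\xi)$, we see that $\partial_s\log\langle1\rangle_s^+$ is bounded. Hence $\langle1\rangle_s^+$ is bounded. Taking $p=K(\xi,\xi)$, we get the linear equation
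\[
\partial_s\langle1\rangle_s=\langle1\rangle_s\sum_{g<G}N^{-2g}c_g(p;s)+\OO(N^{-2G}),\qquad\langle1\rangle_0=1-\OO(e^{-N/C}).
\]
Solving it gives the expansion, with $\Phi_{g+1}=\int_0^1c_g(p;s)\dd s$. In particular, $\langle1\rangle_1$ is bounded away from zero, and \eqref{cov} is the first term of \eqref{exp}.

Finally, $c_g$ is obtained from $K$ by finitely many operations: derivatives, divided differences, products, integrals against $\sigma$ and $\dot\sigma$, and $(1-sT)^{-1}$. Each of them preserves holomorphy in the variables and in $(\psi,\ep)$. The invertibility of $1-sT$ is an open condition, and it does not depend on the neighborhood of $I$ used. So one complex neighborhood of the parameters serves for all $g$.
\end{proof}

\section{Expansions for General Potentials}\label{s:gen}

\subsection{Proof of Theorem~\ref{general}}

We have $Z_N/N!=\sum_{\nn}D_{\nn}$, where $D_{\nn}$ is the integral in \eqref{Z} over $\prod\Ga_j^{n_j}$, divided by $\prod n_j!$. Deformations of the $\Ga_j$ with fixed endpoints do not change $D_{\nn}$.

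Let $|\nn/N-\ep^0|\le\delta$, and use the chart and contours of Section~\ref{s:chart} for $(V,\nn/N)$. In the part of $D_{\nn}$ with all particles in $\psi(I)$, substitute $z_a=\psi(x_a)$. With $L=\sum\delta_{x_a}$, the integrand becomes the Gaussian weight times
\[
\exp\{K(L,L)-NL(V\circ\psi-x^2/2)\}.
\]
The diagonal terms $K(x_a,x_a)$ supply exactly the Jacobian. Write $L=N\sigma+\xi$. The terms linear in $\xi$ cancel by \eqref{star}, because $\xi$ has zero mass on each $I_j$. So this part of $D_{\nn}$ equals
\begin{equation}\label{Phi0}
\prod_j\mathcal G_N(n_j)\,e^{N^2\Phi_0}\langle1\rangle_1,\qquad\Phi_0:=K(\sigma,\sigma)-\sigma(V\circ\psi-x^2/2).
\end{equation}
The integral of the modulus is given by the same formula with $\re\Phi_0$ and $\langle1\rangle_1^+$. By Lemma~\ref{conc}(b) and Proposition~\ref{gauss}, the rest of $D_{\nn}$ is exponentially small relative to \eqref{Phi0}. Thus $D_{\nn}$ is the summand in \eqref{sum}.

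For an arbitrary $\nn$, use the undeformed contour and \eqref{split} for $V_0$ and $\mu_0$. Test $\xi$ against a smooth compactly supported function that equals $1$ on $\psi^0(I_j)$ and $0$ on the rest of $\psi^0(I)$. This gives
\[
|n_j-N\ep_j^0|^2\le C\Big(\|\xi\|^2+N\sum U(z_a)\Big).
\]
Also, $|V-V_0|\le C\|V-V_0\|(1+U)$ on $\Ga$, for any norm on polynomials. By Lemma~\ref{energy},
\begin{equation}\label{far}
\frac{\log|D_{\nn}|}{N^2}\le-E_{V_0}(\mu_0)-C^{-1}\Big|\frac{\nn}N-\ep^0\Big|^2+C\|V-V_0\|+o(1).
\end{equation}
On the other hand, $\sigma_\ep$ has energy $\frac34\ep^2-\frac12\ep^2\log\ep$ in the field $x^2/2$. So \eqref{Phi0} shows that, for $\nn/N\to\ep^0$,
\[
N^{-2}\log|D_{\nn}|\to-E_V(\mu_{V,\ep^0})=-E_{V_0}(\mu_0)+\OO(\|V-V_0\|).
\]
For $V$ close to $V_0$, the terms with $|\nn/N-\ep^0|>\delta$ are therefore absorbed in the error of one summand. \qed

\subsection{Proof of Proposition~\ref{F01}}\label{ss:F}

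Choose $K$ according to the branch of $\log(z-z')$ in the statement. Then \eqref{F0} follows from \eqref{Phi0} and the value of the energy of $\sigma_\ep$. By \eqref{dK}, \eqref{star}, and \eqref{inv}, the expression for $\Phi_0$ is stationary in $\psi$. Hence we may differentiate it with $\psi$ fixed. In particular,
\begin{equation}\label{dV}
\partial_tF_0=-\int\partial_tV\,\dd\mu
\end{equation}
for a parameter $t$ of the potential. Likewise, $\partial_{\ep_j}F_0$ is the mean, against $\psi_\#\dot\sigma_{\ep_j}$, of
\[
2\int_{z\succ z'}\log(z-z')\dd\mu(z')+2\int_{z'\succ z}\log(z'-z)\dd\mu(z')-V(z).
\]
This function is continuous on $\Ga$, is constant on $J_j$ by \eqref{star}, and has derivative $y$ in the gaps. This proves \eqref{dF0}.

To compute $\Phi_1$, consider the charts $\psi^\theta(x)=\psi(\theta x)$, $0<\theta\le1$. As $\theta\to0$, their kernels tend to zero modulo locally constant functions, so $\Phi_1\to0$. We drop the superscript, and let $R$, $e$, $\mathsf d$, $\boldsymbol A$ refer to the arcs $\psi^\theta(\operatorname{supp}\sigma)$. Write $\partial_\theta\psi=f\circ\psi$ and $h_w=1/(w-\psi)$. Then
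\[
\partial_\theta K(x,x')=\frac1{2\pi\ii}\oint f(w)h_w(x)h_w(x')\dd w,
\]
where the contour surrounds the arcs. By \eqref{cov}, for rational $\ep$ and then for all $\ep$ by continuity,
\begin{equation}\label{var}
\partial_\theta\Phi_1=\frac1{2\pi\ii}\oint f(w)W(w,w)\dd w,\qquad W(z,w):=\mathcal C\big((1-T)^{-1}h_w,h_z\big).
\end{equation}

As a function of $z$, $W$ is the Cauchy transform of a measure with zero mass on each arc. By \eqref{pot}, it satisfies $W_++W_-=-(z-w)^{-2}$ on the arcs. It is $\OO(|z-e|^{-1/2})$ at the endpoints. Liouville's theorem then gives
\[
W(z,w)=-\frac1{2(z-w)^2}+\frac1{2R(z)}\,\partial_w\Big[R(w)\Big(\frac1{z-w}+P(z;w)\Big)\Big].
\]
Here $P(\cdot;w)$ is the polynomial of degree at most $m-2$ for which $\big(\frac1{z-w}+P\big)\dd z/R$ has zero integrals over fixed loops around $J_1,\dots,J_{m-1}$. It exists because $\det\boldsymbol A\ne0$, and it is holomorphic in $w$ near the arcs. On the diagonal,
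\[
W(w,w)=-\frac{R''(w)}{4R(w)}+\frac{R'(w)}{2R(w)}P(w;w)+\text{a holomorphic function}.
\]
Its principal part at $e$ is
\[
\frac1{16(w-e)^2}+\frac1{w-e}\Big(\frac14P(e;e)-\frac18\sum_{e'\ne e}\frac1{e-e'}\Big).
\]
For a polynomial $q$ of degree at most $m-2$, the function $\partial_e(q/R)$ has the same loop integrals as
\[
\frac1{2R(z)}\Big(\frac{q(z)-q(e)}{z-e}-q(e)P(z;e)\Big).
\]
Taking the trace of this linear map gives $\partial_e\log\det\boldsymbol A=-\frac12P(e;e)$.

Let $e=\psi(x_e)$. Then $\partial_\theta e=f(e)$ and $\partial_\theta\log\psi'(x_e)=f'(e)$. Evaluating \eqref{var} by residues and integrating in $\theta$, we get
\begin{equation}\label{Phi1}
e^{16\Phi_1}=(\det\boldsymbol A)^{-8}\,\mathsf d^{-1}\prod_e\psi'(x_e)\prod_j16\ep_j,\qquad\Phi_1\to0\ \text{ as }\theta\to0.
\end{equation}
The constant is correct because the right-hand side tends to $1$. Indeed, as $\theta\to0$ we have $\det\boldsymbol A\to\pm\prod_{i<j}(\psi_i(0)-\psi_j(0))^{-1}$ and $b_j-a_j\sim4\sqrt{\ep_j}\,\theta\psi_j'(0)$.

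At $\theta=1$, equation \eqref{star} gives $y^2\dd z^2=(x^2-4\ep_j)\dd x^2$. Hence $(y^2)'(e)\psi'(x_e)^3=\pm4\sqrt{\ep_j}$, with opposite signs at the two ends of a cut. Also $\prod_e(y^2)'(e)=(-1)^m\mathsf d\prod_eM(e)^2$. Substituting into the cube of \eqref{Phi1} gives \eqref{F1}. \qed

\subsection{Proof of Theorem~\ref{theta}}

Comparing \eqref{Phi0} with \eqref{far} for $V=V_0$, we get
\[
\re F_0(V_0,\ep)\le\re F_0(V_0,\ep^0)-C^{-1}|\ep-\ep^0|^2
\]
for real $\ep$ with $\sum\ep_j=1$. So $\ep^0$ is a nondegenerate maximum. After decreasing $\delta$ and the neighborhood of $V_0$, the function $\re F_0(V,\cdot)$ is uniformly concave and has an interior maximum $\ep(V)$.

At this maximum the constants $\ell_j=-\partial_{\ep_j}\re F_0$ coincide. By \eqref{Upos}, the deformed contour is then a regular S-curve for $V$. By the uniqueness in \cite{KS}, $\ep(V)$ is the vector of masses of its measure.

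Insert the expansion of the Barnes function into \eqref{sum}, and put $\nu=\nn-N\ep(V)$. By concavity, the terms with $|\nu|>\log N$ contribute less than any power of $N$ to the bracket in \eqref{th}. In the other terms, expand $F_g(V,\ep+\nu/N)$ by Taylor's formula. The remainders are bounded by $CN^{-J}(1+|\nu|)^{3J}e^{-|\nu|^2/C}$, which is summable. \qed

\section{The Two-Cut Region and the Zeros}\label{s:two}

\subsection{Proof of Theorem~\ref{main}(I)}

By Theorem~\ref{phase}(b), Theorem~\ref{theta} applies near each point of $\two$, with $M=1$. Regard $F_0$ as a function of $t$ and $\ep=\ep_2=1-\ep_1$. We have $\ep=\frac1{4\pi\ii}\oint_{J_2}y\,\dd z$, so \eqref{y2} gives $\partial_\ep\mathfrak m=2\pi\ii/\omega$. By \eqref{dF0} and \eqref{dV},
\begin{equation}\label{der}
\partial_\ep F_0=2\pi\ii\kappa,\qquad\partial_\ep^2F_0=2\pi\ii\tau,\qquad\partial_t\partial_\ep F_0=-2\pi\ii/\omega.
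\end{equation}
Together with \eqref{F1}, this proves (I). \qed

\subsection{Proof of Theorem~\ref{zeros}}

Let $t_0$ lie in a compact subset of $\two$, and mark the values at $t_0$ by the subscript $0$. Put $t=t_0+s/N$ with $s$ bounded. Expand the summands of \eqref{sum} about $(t_0,\ep_0)$ and use \eqref{der}. Up to a holomorphic factor without zeros, $Z_N(t)$ equals
\[
\sum_{\nu\in\Z-N\ep_0}e^{\pi\ii\tau_0\nu^2+2\pi\ii\nu(N\kappa_0-s/\omega_0)}+\OO(1/N).
\]
The sum is a Jacobi theta function. Its zeros are simple and are given by
\[
N(\kappa_0-\tau_0\ep_0)-s/\omega_0\in(\Z+\tfrac12)-\tau_0(\Z+\tfrac12).
\]
By \eqref{der}, the functions $\ep(t)$ and $\kappa(t)$ satisfy $\dd\kappa-\tau\dd\ep=-\dd t/\omega$. So the left-hand side above is $N(\kappa(t)-\tau_0\ep(t))+\OO(1/N)$. Rouch\'e's theorem now gives the claim about \eqref{quant}.

The same differential identity shows that the Jacobian of $t\mapsto(\ep,\kappa)$ has modulus $(|\omega|^2\im\tau)^{-1}$. This is $\rho(t)$, because the area of the period parallelogram is $2\int_\C|y|^{-2}\dd A$. Outside of $\two$, the polynomial $y^2$ has a multiple zero, so $\rho=0$.

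The functions $v_N=N^{-2}\log|Z_N|$ are subharmonic and locally uniformly bounded above. They converge to $-\mathcal E$ locally uniformly in $\one$, and locally in measure in $\two$ by (I). By compactness, they converge in $L^1_\mathsf{loc}(\C)$ to a subharmonic function $v$, equal to $-\mathcal E$ almost everywhere. The normalized counting measures converge to the Riesz measure of $v$. It remains to show that this measure does not charge $\partial\one$.

Let $t_0\in\partial\one$. Use \eqref{split} on the S-curve of $t_0$, Lemma~\ref{energy}, and the bound $|\sum z_a-N\mathfrak m(t_0)|\le C(\|\xi\|+\sum U(z_a))$. Completing the square gives, for $t$ near $t_0$,
\[
v(t)\le-\mathcal E(t_0)-\re\big(\mathfrak m(t_0)(t-t_0)\big)+C|t-t_0|^2.
\]
Moreover, $v(t_0)\ge-\mathcal E(t_0)$, because $v$ is upper semicontinuous and $\mathcal E$ is continuous on $\overline O_\mathsf{one-cut}$. By Jensen's formula, the disk of radius $r$ about $t_0$ has Riesz mass $\OO(r^2)$. Since $\partial\one$ has zero area, it has zero mass. \qed

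\section{The Critical Arcs}\label{s:arcs}

In this section we prove Theorem~\ref{main}(II).

\subsection{Birth of a cut}

Theorem~\ref{general} applies with one cut and one touching point. Let $k$ be the number of particles at the touching point. Expand $\mathcal G_N(N-k)$ as before. The ratio of the $k$-th summand in \eqref{sum} to the zeroth one has the form
\[
(2\pi)^{-k}\mathcal G_N(k)\exp\Big\{\sum_gN^{2-2g}\big(\widetilde F_g(t,k/N)-\widetilde F_g(t,0)\big)\Big\},
\]
with holomorphic $\widetilde F_g$. Letting the mass of the new cut tend to zero in \eqref{dF0}, we get $\partial_\ep\widetilde F_0(t,0)=\varphi(t)$ modulo $2\pi\ii$.

The ratio is therefore at most $(Ck/N)^{k^2/2}|e^{kN\varphi}|$. For fixed $k$ it equals $N^{-k^2/2}e^{kN\varphi}$ times a series in $1/N$ with nonzero leading term. If $\re\varphi\le0$ and $\delta$ is small, the terms with $k>k_0$ sum to $\OO(N^{-k_0^2/2})$. Taking the logarithm gives \eqref{arcs}.

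\subsection{Split of a cut}

Here we use the steepest descent analysis of \cite[Section 7]{BDY} with $n=N$, but we build no parametrix at $c$. Let $t_0\in C_\mathsf{split}$ and $\phi(z)=\int_b^zy\,\dd z$. At $t_0$, the right boundary $J_-$ of the lens passes through $c$. This point is a nondegenerate saddle of $\phi$, and $\re\phi>0$ on the rest of both lens boundaries, away from $a$ and $b$.

Push the cut slightly to the left near $c$, so that it avoids $c$. For $t$ near $t_0$, the $g$-function, the model solution $\boldsymbol M$, and the Airy parametrices at $a,b$ are given by the explicit formulas of \cite{BDY}. They are holomorphic in $t$, and their jump relations do not require the cut to be a trajectory. Let a short subarc $\gamma$ of $J_-$ follow the steepest descent path of $e^{-N\phi}$ through $c(t)$.

The error matrix satisfies $\boldsymbol R_+=\boldsymbol R_-(\boldsymbol I+\boldsymbol\Delta_0+\boldsymbol\Delta_1)$ and $\boldsymbol R=\boldsymbol I+\boldsymbol R_1/z+\cdots$ at infinity. The term $\boldsymbol\Delta_0$ is $\OO(1/N)$, with a full expansion in $1/N$, on two fixed circles about $a$ and $b$. It is exponentially small elsewhere. The term $\boldsymbol\Delta_1$ is supported on $\gamma$, where
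\[
\boldsymbol\Delta_1=e^{-N\phi}\boldsymbol M\begin{pmatrix}0&0\\1&0\end{pmatrix}\boldsymbol M^{-1},\qquad[\boldsymbol\Delta_1]_{11}=\frac{\ii(b-a)}{4R}\,e^{-N\phi}.
\]
The subleading coefficient of the $N$-th monic orthogonal polynomial is $N^{-1}\partial_t\log Z_N$. Hence, if $\boldsymbol R$ exists, then $Z_N\ne0$ and
\begin{equation}\label{dlog}
\partial_t\mathcal L_N=-N^2\mathfrak m+N[\boldsymbol R_1]_{11}.
\end{equation}

Let $\re\varphi\le0$, where $\varphi=-\phi(c)$. Consider on $L^2$ the operators $\mathsf C_i\boldsymbol F=\mathsf C_-(\boldsymbol F\boldsymbol\Delta_i)$, where $\mathsf C_-$ is the boundary value of the Cauchy transform. Then $\|\mathsf C_0\|=\OO(1/N)$ and $\|\mathsf C_1\|=\OO(1)$. Since $\boldsymbol\Delta_1^2=0$, the kernel
\[
\boldsymbol\Delta_1(z')\boldsymbol\Delta_1(z)/(z'-z)
\]
is $e^{-N\phi(z)-N\phi(z')}$ times a holomorphic function. Its Hilbert--Schmidt norm is $\OO(N^{-1/2})$. Hence $\|(\mathsf C_0+\mathsf C_1)^2\|=\OO(N^{-1/2})$, so $\boldsymbol R$ exists and
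\[
\boldsymbol R_1=-\frac1{2\pi\ii}\sum_{n\ge0}\int\big((\mathsf C_0+\mathsf C_1)^n\boldsymbol I\big)(\boldsymbol\Delta_0+\boldsymbol\Delta_1)\,\dd z.
\]
The tail after $2n$ terms is $\OO(N^{-n/2})$.

In a term with $k$ factors $\boldsymbol\Delta_1$, replace $\boldsymbol\Delta_0$ by its expansion. By the same cancellation, the term becomes an integral over $\gamma^k$ of $\prod e^{-N\phi(z_i)}$ times a holomorphic function. Laplace's method gives
\[
[\boldsymbol R_1]_{11}\sim\sum_{k,j\ge0}b_{k,j}(t)\,e^{kN\varphi}N^{-k/2-j},\qquad b_{1,0}^2=\frac{(b-a)^2}{32\pi R^3(c)}\ne0,
\]
with holomorphic coefficients.

By \eqref{dphi}, $\varphi$ is a local coordinate. Integrate \eqref{dlog} from a fixed nearby point of $\one$, where \eqref{top} holds, along a path in $\{\re\varphi\le0\}$. Comparison with \eqref{top} shows that the terms with $k=0$ produce the $\Phi_g$, which thus continue holomorphically across the arc. Repeated integration by parts in the other terms gives \eqref{arcs}, with $a_{1,0}=b_{1,0}/\varphi'$. \qed

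\section{The Critical Points}\label{s:PI}

The substitution $z\mapsto e^{4\pi\ii/3}\bar z$ gives $Z_N(e^{2\pi\ii/3}\bar t)=e^{\pi\ii N^2/3}\overline{Z_N(t)}$. So it suffices to prove Theorem~\ref{main}(III) at $\tc$. We shall carry \eqref{top} to $\tc$ along $C_\mathsf{crit}$ by means of the Painlev\'e~II equation.

\subsection{The differential equation}

Let $p=\gamma_N^2$ and $q=\beta_N$ be the recurrence coefficients of the orthogonal polynomials. They are meromorphic in $t$. The Toda and string equations \cite{BDY,Airy} read
\begin{equation}\label{toda}
\mathcal L_N''=N^2p,\qquad p'=-N(2pq+1),\qquad q'=N(2p+q^2-t).
\end{equation}
They imply $q''=2N^2(q^3-tq-1)-N$. In $\one$, the expansion \eqref{top} gives expansions of $p$ and $q$ in powers of $1/N$. By \eqref{dphi} and \eqref{dV}, the leading terms are $\Phi_0''=1/(2c)$ and $-c$.

Put $r=\varphi^{1/5}$. By \eqref{dphi}, near $\tc$ the function $c$ is conformal in $r^2$. The ratios $(t-\tc)/r^4$ and $\varphi'/r$ are holomorphic in $r$ and nonzero. Set
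\[
h=N^{-1/5},\qquad s=N\varphi,\qquad r=hs^{1/5},\qquad q=-c+r^2w.
\]
With dots for $s$-derivatives, the equation for $q$ becomes
\begin{equation}\label{w}
\ddot w=w+A_1w^2+A_2w^3+\frac{A_3\dot w+A_4}s+\frac{A_5w+A_6}{s^2},
\end{equation}
where the $A_i$ are holomorphic in a disk $|r|\le r_0$. This equation has a unique formal solution $\sum_{j\ge1}w_j(r)s^{-j}$, and the $w_j$ are holomorphic. At a fixed $t\in\one$ near $\tc$, this series is the expansion of the true $w$.

For a function $f$ put $\mathcal Tf=f+(\tc-t)f'$, and let $X=\mathcal T(\mathcal L_N-N^2\Phi_0)$. Then $X(\tc)=\mathcal L_N(\tc)-N^2\Phi_0(\tc)$. By \eqref{toda},
\begin{equation}\label{X}
\dd X=(\tc-t)N^2\Big(p-\frac1{2c}\Big)\dd t=s\,Q[w]\,\dd s,
\end{equation}
where $Q[w]$ is a polynomial in $w,\dot w,1/s$ with coefficients holomorphic in $r$. On the formal solution, $Q=\sum_{g\ge1}Q_g(r)s^{-2g}$, and $\dd\mathcal T\Phi_g=Q_g(r)\varphi^{1-2g}\dd\varphi$.

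\subsection{Stability along $C_\mathsf{crit}$}

Fix $t_1\in C_\mathsf{crit}$ with $|r(t_1)|\le r_0$. Along $C_\mathsf{crit}$, the variable $s$ runs over an imaginary half-axis. There the equation $\ddot v=v$ conserves $[v]:=(|v|^2+|\dot v|^2)^{1/2}$.

Fix a large $n$. Let $\widehat w$ be the sum of the first $n$ terms of the formal solution, and let $\widehat Q$ be the sum of the terms of $Q$ with $2g\le n$. Consider \eqref{w} for $\Lambda\le|s|\le L$ and complex $h$ with $|h|\le r_0L^{-1/5}$, where $\Lambda=\Lambda(n)$ is large. As long as $[w-\widehat w]\le1/|s|$,
\[
\Big|\frac{\dd[w-\widehat w]}{\dd|s|}\Big|\le\frac B{|s|}[w-\widehat w]+C|s|^{-n-1},
\]
with $B$ independent of $n$. The difference of two such solutions satisfies the same inequality without the last term. For $n>B+2$, Gronwall's lemma gives two conclusions.
\begin{itemize}
\item If $[w-\widehat w]=\OO(L^{-n})$ at $|s|=L$, then $w$ exists and $[w-\widehat w]=\OO(|s|^{-n})$ on the whole segment.
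\item Two such solutions differ by $\OO\big((L/|s|)^BL^{-n}\big)$.
\end{itemize}
The true solution satisfies the hypothesis with $L=N|\varphi(t_1)|$.

For $L=2^l\Lambda$, let $w^L$ be the solution with the Cauchy data of $\widehat w$ at $|s|=L$. Let $S_L(h)$ be the triple formed by $w^L$ and $\dot w^L$ at $|s|=\Lambda$ and by the integral of $s(Q[w^L]-\widehat Q)\dd s$ from $|s|=L$ to $|s|=\Lambda$. Then $S_L$ is holomorphic for $|h|\le r_0L^{-1/5}$, and
\[
S_{2L}-S_L=\OO(L^{B+2-n}).
\]
Let $S$ be the triple for the true solution, with the integral starting at $t_1$. For the largest dyadic $L\le N|\varphi(t_1)|$, we have $S-S_L(N^{-1/5})=\OO(N^{B+2-n})$. Apply Cauchy's estimates to each difference $S_{2L}-S_L$ and sum over $l$. It follows that $S$ has an expansion in nonnegative powers of $h$ up to any order less than $5(n-B-2)$.

\subsection{Passage to $\tc$}

Let $t_\Lambda$ be the point where $|s|=\Lambda$. Put $t=\tc+h^4\lambda$ and $q=-2^{-1/3}+h^2Y$. Then
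\[
Y''=-2^{2/3}(3Y^2-\lambda)-h+2h^2(Y^3-\lambda Y).
\]
At $h=0$ this is Painlev\'e~I up to scaling. The limit of the $w^L$ at $h=0$ gives a solution that follows the formal series $Y\sim\pm(\lambda/3)^{1/2}$ on a ray where the linearized equation oscillates. By the second conclusion above, there is only one such solution. The ray bisects the pole-free sector of one of the five tritronqu\'ee solutions, and that solution has this expansion \cite{JK}. So the two coincide.

The tritronqu\'ee solutions have no pole at the origin \cite[Theorem 1]{CHT}. Join the point corresponding to $t_\Lambda$ to $\lambda=0$ by a path that avoids the poles. On this path $Y$ depends holomorphically on $h$ and on the Cauchy data. In particular, $p$ is finite there, so $Z_N\ne0$. By \eqref{toda} and \eqref{X}, we have $\dd X=-\lambda h^{-2}\big(p-\frac1{2c}\big)\dd\lambda$, and this form is holomorphic in $h,Y,Y'$. Hence $X(\tc)-X(t_\Lambda)$ has an expansion in nonnegative powers of $h$, to the same order as $S$.

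Integrating \eqref{X} from $t_1$, we see that $X(t_\Lambda)$ equals the third component of $S$ plus
\[
\sum_{1\le g\le n/2}N^{2-2g}\,\mathcal T\Phi_g(t_\Lambda)+\OO(N^{2-n}).
\]
The formula for $\dd\mathcal T\Phi_g$ shows that $\mathcal T\Phi_g=r^{10-10g}H_g(r)+\alpha_g\log\varphi$, with $H_g$ holomorphic. So the $g$-th term is a holomorphic function of $h$ minus $\alpha_gN^{2-2g}\log N$. In \eqref{F1} we have $M(a)M(b)=R^2(c)$, which has a double zero at $r=0$. Thus $\alpha_1=-1/60$.

It remains to show that $\alpha_g=0$ for $g\ge2$. Since $\Phi_g''$ is meromorphic in $r$, the coefficient of $\log\varphi$ in $\Phi_g$ is an affine function $l_g(t)$, with $l_g(\tc)=\alpha_g$. Here $l_0=0$ and $l_1$ is constant. The Hankel determinant of order $k$ for the weight $e^{-NV}$ is
\[
D_k=(k/N)^{k^2/3}Z_k\big((k/N)^{-2/3}t\big)/k!,
\]
and $p=D_{N+1}D_{N-1}/D_N^2$. Insert \eqref{top}. For $g\ge1$, the coefficient of $N^{-2g}$ in $\log p$ is meromorphic in $r$. Up to a constant, it equals
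\[
\sum_{i=0}^g\frac2{(2g-2i+2)!}\,\partial_x^{2g-2i+2}\Big[x^{2-2i}\Phi_i(x^{-2/3}t)\Big]_{x=1}.
\]
By induction, $\partial_x^2[x^{2-2g}l_g(x^{-2/3}t)]$ vanishes at $x=1$ for all $t$. For $g\ge2$ this forces $l_g=0$. Since $n$ is arbitrary, (III) follows. \qed

\end{document}
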